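\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\title{Threshold Ramsey multiplicity for paths and cycles by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a path or a cycle with $k$ vertices. Conlon, Fox, Sudakov, and Wei proved that as soon as $n$ is large enough for every two-coloring of the edges of $K_n$ to contain one monochromatic copy of $H$, every such coloring contains at least $(ck)^k$ copies, where $c>0$ is an absolute constant. Their proof occupies two papers and combines the regularity lemma with stability arguments. We give a short elementary proof of the whole theorem. It joins pairs of cycles of about half the required length and then corrects the length by changing a few edges at a time.
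\end{abstract}

\section{Introduction}

For a graph $H$, the least $n$ for which no red/blue coloring of the edges of $K_n$ avoids a monochromatic $H$ is called the \emph{Ramsey number} $r(H)$. Write $P_k$ and $C_k$ for the path and the cycle with $k$ vertices. Classical theorems of Gerencs\'er and Gy\'arf\'as~\cite{GG}, Rosta~\cite{Ros}, and Faudree and Schelp~\cite{FS} state that, for $s\geq 3$,
\begin{equation}\label{eq:ramsey}
r(P_{2s})=r(C_{2s})=3s-1,\qquad r(P_{2s+1})=3s,\qquad r(C_{2s+1})=4s+1.
\end{equation}
These results supply a single monochromatic copy. Harary and Prins~\cite{HP} asked how many there must be.

\begin{definition}[Threshold Ramsey multiplicity]
We write $m(H)$ for the largest integer such that every two-coloring of the edges of $K_{r(H)}$ has at least $m(H)$ monochromatic subgraphs isomorphic to $H$.
\end{definition}

The early work concerned odd cycles, for which Rosta and Sur\'anyi~\cite{RS} proved a lower bound of the form $2^{ck}$ and K\'arolyi and Rosta~\cite{KR2} one of the form $k^{ck}$. Conlon, Fox, Sudakov, and Wei then obtained the following result, treating paths and even cycles in~\cite{CFSW} and odd cycles in~\cite{CFSW2}.

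\begin{theorem}\label{thm:main}
For some absolute constant $c>0$, every path or cycle $H$ with $k$ vertices has $m(H)\geq (ck)^k$.
\end{theorem}

Only the constant can be improved, since $K_{r(H)}$ contains at most $r(H)^k$ copies of $H$. Recently, Huang, Lu, Yang, and Chen~\cite{HLYC} showed that $m(C_k)=(k-1)!/2$ for large odd $k$, as conjectured in~\cite{CFSW,CFSW2}, while Huang, Yang, and Chen~\cite{HYC} disproved the exact formulas conjectured for paths and even cycles. The lower bounds in~\cite{CFSW,CFSW2,HLYC} all use Szemer\'edi's regularity lemma, a stability statement, and a separate count in nearly extremal colorings. An elementary method of Dragani\'c and Sudakov~\cite{DS} gives $(cn)^k$ labeled monochromatic copies in $K_n$, but requires $n$ to be at least a large multiple of $k$.

We prove Theorem~\ref{thm:main} by induction, with no regularity or stability argument. The only results we quote are the values~\eqref{eq:ramsey}.

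Our local modifications of cycles come from the classical work on~\eqref{eq:ramsey}. The way we build blue cycles from the edges of a red one in Section~\ref{sec:long} goes back to the argument for paths in~\cite{GG}. The chord exchanges in Section~\ref{sec:short} and the passage from even to odd cycles are adapted from Bondy and Erd\H{o}s~\cite{BE} and K\'arolyi and Rosta~\cite{KR1}, and the latter step also resembles the extremal case in~\cite{CFSW2}. Lemma~\ref{lem:pairs} averages over cyclic orders in the manner of Katona~\cite{Kat}. What appears to be new is the recursion for $m(C_k)$, which allows these local arguments to give the full count.

\section{Proof of Theorem \ref{thm:main}}

Since $m(H)\geq 1$, any finite set of values of $k$ can be handled by decreasing $c$. Given a two-coloring of $K_n$, we write $N_j$ for its number of monochromatic cycles of length $j$.

\subsection{Proof outline}

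The main case is that of even cycles. Let $\ell$ be an even number near $k/2$. A parity argument shows that, up to a polynomial factor, there are at least $4^\ell m(C_\ell)^2$ pairs of disjoint $\ell$-cycles of the same color. This is the number that an induction needs, because $4^\ell(c\ell)^{2\ell}=(2c\ell)^{2\ell}$.

We join each pair into a cycle of length $k-O(k^{2/3})$ and then bring the length to exactly $k$ in $O(k^{2/3})$ steps, each changing at most six edges. If a joining or lengthening step is impossible, we find enough cycles of the other color directly. The total loss is a factor of $k^{O(k^{2/3})}$. Over the scales $k,k/2,k/4,\dots$, these losses affect only the constant $c$.

\subsection{Changing the length of a cycle}

We use the following two lemmas, whose proofs are in Section~\ref{sec:local}.

\begin{lemma}[Lengthening]\label{lem:long}
If $j\geq 26$ and $n>3j/2$, then every two-coloring of $K_n$ satisfies
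\[
N_{j+1}+N_{j+2}\geq \min\left\{N_j/n^{12},\ \big((\lfloor j/2\rfloor-12)!\big)^2\right\}.
\]
\end{lemma}

\begin{lemma}[Shortening]\label{lem:short}
Let $n>k\geq 8$. In every two-coloring of $K_n$, either $N_k\geq N_{k+1}/n^{17}$, or $k$ is odd and there are two disjoint monochromatic cliques of order $(k+1)/2$ with the same color.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main} assuming Lemmas \ref{lem:long} and \ref{lem:short}}

\subsubsection{Even cycles}

We begin by counting pairs of cycles.

\begin{lemma}\label{lem:pairs}
If $n\geq 2r(C_\ell)+1$, then every two-coloring of $K_n$ has at least $4^{\ell-1}m(C_\ell)^2/n^2$ ordered pairs of vertex-disjoint monochromatic $\ell$-cycles with the same color.
\end{lemma}

\begin{proof}
Put $t=r(C_\ell)$. By deleting vertices, we may assume that $n=2t+1$. Label each set of $t$ vertices with a color in which it spans at least $m(C_\ell)/2$ cycles of length $\ell$.

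Number the vertices by $\mathbb{Z}/n\mathbb{Z}$ uniformly at random, and let $A_i$ consist of those numbered $it+1,\dots,it+t$. Since $A_n=A_0$ and $n$ is odd, there is some $0\leq i<n$ for which $A_i$ and $A_{i+1}$ have the same label. For each fixed $i$, the pair $(A_i,A_{i+1})$ is uniformly distributed over the $n\binom{2t}{t}$ ordered pairs of disjoint $t$-sets. Hence at least $\binom{2t}{t}\geq 4^t/n$ of these pairs have equal labels.

Each such pair of sets gives at least $m(C_\ell)^2/4$ pairs of cycles. A given pair of cycles comes from at most $n4^{t-\ell}$ pairs of sets, since it remains only to choose the vertex lying in neither set and to distribute $2t-2\ell$ further vertices between the two sets. Dividing gives the result.
\end{proof}

Next we join the two cycles in each pair.

\begin{lemma}\label{lem:join}
Let $q$ be an integer with $q^2+2\leq\ell\leq q^3$ and let $n\geq 2r(C_\ell)+1$. For every two-coloring of $K_n$, there is $j$ with $2\ell-2q^2\leq j\leq 2\ell$ such that
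\[
N_j\geq\min\left\{4^{\ell-1}m(C_\ell)^2/n^{2q^2+3},\ \big((\ell-q^2-1)!\big)^2\right\}.
\]
\end{lemma}

\begin{proof}
Let $(C,D)$ be a pair from Lemma~\ref{lem:pairs}, say red, and take a maximal red matching between $V(C)$ and $V(D)$. If it has at most $q^2$ edges, the unmatched vertices contain a blue $K_{a,a}$ with $a=\ell-q^2$. This has $a!(a-1)!/2\geq((a-1)!)^2$ cycles of length $2a$, and we are done.

We may therefore assume that, for every pair, the matching has more than $q^2$ edges. Partition each of $C$ and $D$ into $q$ arcs of at most $q^2$ vertices. Two matching edges $xy$ and $x'y'$ join the same two arcs. Let $S$ and $T$ be the subpaths of these arcs from $x$ to $x'$ and from $y$ to $y'$. Deleting the edges and interior vertices of $S$ and $T$ from $C\cup D$ and adding $xy$ and $x'y'$ gives a monochromatic cycle of length between $2\ell-2q^2$ and $2\ell$.

The new cycle and the vertex sequences $S$ and $T$ determine $(C,D)$. Each sequence has at most $n^{q^2}$ possibilities, so each cycle is obtained at most $n^{2q^2}$ times. As there are at most $n$ possible lengths, the bound follows from Lemma~\ref{lem:pairs}.
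\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for even cycles]
Let $k$ be large and even, and fix a two-coloring of $K_n$ with $n=3k/2-1$. Put
\[
\ell=2\lfloor k/4\rfloor,\qquad q=\lceil \ell^{1/3}\rceil,\qquad
L=\min\left\{4^{\ell-1}m(C_\ell)^2,\ \big((\ell-q^2-12)!\big)^2\right\}.
\]
Since $2r(C_\ell)+1=3\ell-1\leq n$, Lemma~\ref{lem:join} gives $N_j\geq L/n^{2q^2+3}$ for some $j$ with $2\ell-2q^2\leq j\leq k$. As long as $j<k$, we have $n>3j/2$, so Lemma~\ref{lem:long} turns a bound $N_j\geq L/n^a$ with $a\geq0$ into a bound $N_{j'}\geq L/n^{a+13}$ for some $j'\in\{j+1,j+2\}$. After at most $2q^2+2$ steps, the length is $k$ or $k+1$. In the latter case we apply Lemma~\ref{lem:short}. Since the coloring was arbitrary,
\begin{equation}\label{eq:L}
m(C_k)\geq L/n^{28q^2+46}\geq L\,k^{-O(k^{2/3})}.
\end{equation}

Set $g(k)=m(C_k)/k^k$. Using $2\ell\in\{k-2,k\}$ and $a!\geq(a/e)^a$, the two terms defining $L$ satisfy
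\[
4^{\ell-1}m(C_\ell)^2=\tfrac14(2\ell)^{2\ell}g(\ell)^2\geq k^{k-O(1)}g(\ell)^2,
\qquad
\big((\ell-q^2-12)!\big)^2\geq k^{k-O(k^{2/3})}(2e)^{-k}.
\]
By~\eqref{eq:L}, there is therefore $k_0\geq 12$ such that, for all even $k>k_0$,
\begin{equation}\label{eq:rec}
g(k)\geq e^{-k^{3/4}}\min\left\{g(\ell)^2,\ (2e)^{-k}\right\}.
\end{equation}
As $20\cdot 2^{-3/4}>11$, we may also assume that $20\ell^{3/4}\geq 11k^{3/4}$ for these $k$.

Choose $0<c\leq e^{-13}$ so small that
\begin{equation}\label{eq:ind}
g(k)\geq c^ke^{10k^{3/4}}
\end{equation}
for all even $k$ with $4\leq k\leq k_0$. We prove~\eqref{eq:ind} for even $k>k_0$ by induction. We have
\[
g(\ell)^2\geq c^{2\ell}e^{20\ell^{3/4}}\geq c^ke^{11k^{3/4}}
\qquad\text{and}\qquad
(2e)^{-k}\geq e^{-2k}\geq c^ke^{11k^{3/4}},
\]
so~\eqref{eq:rec} gives~\eqref{eq:ind}. In particular, $m(C_k)\geq(ck)^k$.
\end{proof}

\subsubsection{Paths and odd cycles}

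We show that, for $s\geq 4$,
\begin{align}
m(P_{2s})&\geq m(C_{2s}),\label{eq:evenpath}\\
m(P_{2s+1})&\geq\min\left\{m(C_{2s})/2,\ (s!)^2\right\},\label{eq:oddpath}\\
m(C_{2s+1})&\geq\min\left\{m(C_{2s+2})/(4s+1)^{17},\ \big((s-2)!\big)^2\right\}.\label{eq:oddcycle}
\end{align}
Together with the bound for even cycles and $a!\geq(a/e)^a$, these give the remaining cases of the theorem with a smaller constant $c$.

\begin{proof}[Proof of Theorem \ref{thm:main} for paths]
Deleting one edge from each monochromatic $2s$-cycle gives distinct paths. Since $r(P_{2s})=r(C_{2s})$, this proves~\eqref{eq:evenpath}.

For~\eqref{eq:oddpath}, consider a two-coloring of $K_{3s}$, which has at least $m(C_{2s})$ monochromatic $2s$-cycles. If one of them sends no edge of its own color to the other $s$ vertices, there is a monochromatic $K_{s+1,s}$, and this contains $(s+1)!s!/2\geq(s!)^2$ copies of $P_{2s+1}$. Otherwise, each cycle becomes a monochromatic $P_{2s+1}$ when we add such an edge and delete an adjacent edge of the cycle. Each path arises at most twice, since the cycle is recovered by deleting one end of the path and closing up the rest.
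\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for odd cycles]
Let $k=2s+1$ and suppose that, in some two-coloring of $K_{4s+1}$, the number $N_k$ is smaller than both terms in~\eqref{eq:oddcycle}. As $4s+1\geq r(C_{k+1})$, we have $N_{k+1}\geq m(C_{k+1})$. Lemma~\ref{lem:short} therefore gives disjoint cliques $X$ and $Y$ of order $s+1$ and the same color, say blue. In each monochromatic $k$-cycle constructed below, two disjoint sets of at least $s-2$ vertices can be permuted freely. Any one of these cycles thus gives $N_k\geq((s-2)!)^2$, a contradiction.

Two disjoint blue edges between $X$ and $Y$ would form a blue $k$-cycle with a path on $s+1$ vertices in $X$ and a path on $s$ vertices in $Y$. Hence, by deleting one vertex from each clique, we obtain sets $X'$ and $Y'$ of size $s$ with only red edges between them.

An outside vertex with red neighbors in both $X'$ and $Y'$ would form a red $k$-cycle with an alternating path through $X'\cup Y'$. So each of the $2s+1$ outside vertices is joined in blue to all of $X'$ or to all of $Y'$. By symmetry, we may take a set $W$ of $s+1$ outside vertices joined in blue to all of $X'$. A blue edge in $W$ would form a blue $k$-cycle with an alternating path through $W\cup X'$, so $W$ is a red clique.

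Among three disjoint edges between $W$ and $Y'$, two have the same color. Call them $wy$ and $w'y'$, with $w,w'\in W$. If they are red, close the red path $yww'y'$ by an alternating path with $s$ vertices in $Y'$ and $s-1$ in $X'$. If they are blue, close the blue path $wyy'w'$ by an alternating path with $s$ vertices in $W$ and $s-1$ in $X'$. In either case we get a monochromatic $k$-cycle of the excluded kind. This proves~\eqref{eq:oddcycle}.
\end{proof}

\section{Proofs of Lemmas \ref{lem:long} and \ref{lem:short}}\label{sec:local}

Identify subgraphs of $K_n$ with their edge sets, and call two of them \emph{close} if their symmetric difference has at most six edges. Each subgraph is close to at most $(\binom n2+1)^6\leq n^{12}$ subgraphs. Indices on a cycle are read modulo its length.

\subsection{Proof of Lemma \ref{lem:long}}\label{sec:long}

If every monochromatic $j$-cycle is close to a monochromatic cycle of length $j+1$ or $j+2$, then $N_j\leq n^{12}(N_{j+1}+N_{j+2})$. So suppose that $C=x_0x_1\cdots x_{j-1}x_0$ is a monochromatic cycle, say red, which is close to no such cycle. Let $s=\lfloor j/2\rfloor$ and let $U$ be the set of vertices outside $C$, so that $|U|\geq s+1$. We will find $((s-12)!)^2$ blue cycles of length $j+1$ or $j+2$.

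Say that an edge of $C$ \emph{links} two distinct vertices of $U$ if one of its ends is joined in blue to both.

\begin{claim}\label{cl:link}
(i) Given any three vertices of $U$, each edge of $C$ links two of them. (ii) Any two vertices of $U$ are linked by all but at most two edges of $C$.
\end{claim}

\begin{proof}
Each $u\in U$ has a blue neighbor in each edge of $C$, since otherwise we could insert $u$ into that edge. This gives (i). It also shows that if $x_ix_{i+1}$ does not link $u$ and $v$, then either $ux_i$ and $vx_{i+1}$ are both red, or $vx_i$ and $ux_{i+1}$ are both red. If three edges fail to link $u$ and $v$, then the same alternative, say the first, holds for two indices $a<b$. But then
\[
x_a\,u\,x_bx_{b-1}\cdots x_{a+1}\,v\,x_{b+1}x_{b+2}\cdots x_a
\]
is a red cycle of length $j+2$ close to $C$. This proves (ii).
\end{proof}

Our blue cycles will all contain one short path $Q$, chosen to make them longer than $C$.

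\begin{claim}\label{cl:Q}
There are a blue path $Q$ with two distinct ends in $U$ and a set $F$ of $h\geq s-1$ disjoint edges of $C-V(Q)$ such that $|U\setminus V(Q)|\geq h-1$ and $|V(Q)|+2h-1\in\{j+1,j+2\}$.
\end{claim}

\begin{proof}
In each case, $F$ will be a perfect matching of $C-V(Q)$. If $j$ is odd, Claim~\ref{cl:link}(i) gives a blue path $Q=vx_iv'$ with $v,v'\in U$, and $h=s$. If $j$ is even and $U$ contains a blue edge, we take this edge as $Q$, and again $h=s$.

Suppose that $j$ is even and $U$ is a red clique. If there is a red edge between $C$ and $U$, relabel so that it is $x_0u$. Then $x_1$ and $x_2$ have no red neighbor $v\in U\setminus\{u\}$, since otherwise we could replace $x_0x_1$ by $x_0uvx_1$, or $x_0x_1x_2$ by $x_0uvx_2$. Thus, whether or not such a red edge exists, there is a blue path $Q=vx_1v'x_2v''$ with $v,v',v''\in U$. Here $h=s-1$.
\end{proof}

Let $u_0$ and $u_h$ be the ends of $Q$. We will choose distinct vertices $u_1,\dots,u_{h-1}\in U\setminus V(Q)$ and assign to each of the $h$ pairs $u_{i-1}u_i$ a different edge of $F$ that links it. Placing a suitable end of that edge between $u_{i-1}$ and $u_i$ completes $Q$ to a blue cycle of length $|V(Q)|+2h-1$. As the edges of $F$ are disjoint, the cycle determines both the sequence and the assignment, so it is enough to count these.

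Fix any $u_1$ and $u_2$. The pairs $u_0u_1$ and $u_1u_2$ will receive their edges last. By Claim~\ref{cl:link}(ii), there are distinct $f_1,\dots,f_4\in F$ such that every other edge of $F$ links both of these pairs. For $1\leq i\leq 4$, use Claim~\ref{cl:link}(i) to fix two new vertices $u_{2i+1},u_{2i+2}$ linked by $f_i$, and assign $f_i$ to this pair. There are always three vertices to choose from, because $h-1\geq 11$.

Now choose $u_{11},\dots,u_{h-1}$ arbitrarily, in at least $(h-11)!$ ways. There remain $h-4$ edges of $F$ and, apart from $u_0u_1$ and $u_1u_2$, exactly $h-6$ pairs. Assign edges to these $h-6$ pairs one at a time. When $t$ edges remain, at least $t-2$ of them link the current pair, so there are at least $(h-6)!$ assignments. The last two edges link both $u_0u_1$ and $u_1u_2$ and complete the assignment. We obtain at least $(h-11)!(h-6)!\geq((s-12)!)^2$ blue cycles, as required. \qed

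\subsection{Proof of Lemma \ref{lem:short}}\label{sec:short}

For a cycle $C=x_0x_1\cdots x_kx_0$, let $C^*$ be the graph formed by the chords $x_ix_{i+2}$. It is a single cycle if $k$ is even and two disjoint cycles if $k$ is odd. Since $C^*$ and $x_0,x_1,x_2,x_3$ determine $C$, at most $n^4$ cycles have the same $C^*$. Hence, if for every monochromatic $(k+1)$-cycle $C$ there is a monochromatic $k$-cycle close to $C$ or to $C^*$, then $N_{k+1}\leq(n^{12}+n^{16})N_k\leq n^{17}N_k$.

Suppose instead that this fails for some $C$, say red. Then $C^*$ is blue, since a red chord $x_ix_{i+2}$ would shorten $C$ by one. We claim that $x_ix_{i+d}$ is also blue for every $i$ and every even $d$ with $4\leq d\leq(k+1)/2$. If not, relabel so that $x_0x_d$ is red. The $k$-cycles
\[
x_0\,x_dx_{d-1}\cdots x_1\,x_{d+2}x_{d+3}\cdots x_k\,x_0
\qquad\text{and}\qquad
x_0x_1\cdots x_{d-2}\,x_kx_{k-1}\cdots x_d\,x_0
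\]
are close to $C$, so neither is red. It follows that $x_1x_{d+2}$ and $x_{d-2}x_k$ are blue. Delete the vertex $x_d$ and the edge $x_kx_1$ from $C^*$. This leaves two paths, whose pairs of ends are $\{x_1,x_k\}$ and $\{x_{d-2},x_{d+2}\}$ if $k$ is odd, and $\{x_1,x_{d-2}\}$ and $\{x_{d+2},x_k\}$ if $k$ is even. In both cases, adding $x_1x_{d+2}$ and $x_{d-2}x_k$ gives a blue $k$-cycle close to $C^*$. This contradiction proves the claim.

If $k$ is even, the blue chord $x_0x_4$ shortens $C^*$ to a blue $k$-cycle close to it, which is again a contradiction. So $k$ is odd, and $\{x_0,x_2,\dots,x_{k-1}\}$ and $\{x_1,x_3,\dots,x_k\}$ are the required blue cliques. \qed

\end{document}
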